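\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Acal}{\mathcal A}
\newcommand{\e}{\mathrm e}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\title[A short proof for Erd\H{o}s Problem 768]{A Short Elementary Proof for Erd\H{o}s Problem 768: Counting Integers with Sylow Divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of Li's theorem answering Erd\H{o}s
Problem~768. Write $A(x)$ for the number of $n\le x$ that have, for each of
their prime factors $p$, a divisor greater than $1$ in the class $1$ modulo
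$p$. With $u=\sqrt{\log x/\log 2}$, we show that
\[
 \log\frac{x}{A(x)}=u\log u+O(u\log\log u).
\]
This gives Li's constant $1/(2\sqrt{\log2})$, together with an error term.
The lower bound uses a count of congruent pairs of divisors and a few random
integer factors. The upper bound uses a stronger and shorter form of Li's
compression argument, followed by Rankin's trick. The only fact needed about
the distribution of primes is Mertens' estimate for $\sum_{p\le X}1/p$.
\end{abstract}

\maketitle

\section{Introduction}

Erd\H{o}s Problem~768 concerns the frequency of integers that pass a
divisibility test from group theory. Given a prime $p$ and a positive integer
$n$, call $d$ a \emph{witness for $p$ in $n$} if
\[
 d\mid n,\qquad d>1,\qquad d\equiv1\pmod p.
\]
Following Li~\cite{Li}, we say that $n$ satisfies the \emph{Sylow divisor
condition} when each of its prime factors has a witness in $n$. These integers
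form a set $\Acal$, whose counting function we denote by $A(x)$. The problem
asks whether $\log(x/A(x))$ is asymptotic to a positive constant times
$\sqrt{\log x}\log\log x$. Li~\cite[Theorem~1.1]{Li} proved that it is, and
found the constant. We give a simpler proof, which yields the following
quantitative form of that theorem.

\begin{theorem}\label{thm:main}
Let $u=\sqrt{\log x/\log2}$. As $x\to\infty$,
\begin{equation}\label{eq:main}
 \log\frac{x}{A(x)}=u\log u+O(u\log\log u).
\end{equation}
In particular,
\begin{equation}\label{eq:limit}
 \lim_{x\to\infty}\frac{\log(x/A(x))}{\sqrt{\log x}\log\log x}
 =\frac1{2\sqrt{\log2}}.
\end{equation}
\end{theorem}

The order of a nonabelian finite simple group lies in $\Acal$, since the number
of its Sylow $p$-subgroups is a witness for $p$. Dornhoff~\cite{Dornhoff} used
Sylow's theorem to show that these orders have density zero, and the question
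about $A(x)$ goes back to Erd\H{o}s~\cite{Erdos1974}. We refer to~\cite{Li} for
further history, including Sawin's density-zero argument based on the largest
prime factor.

Li's is the only earlier proof of \eqref{eq:limit} that we know. We take from
it the plan of constructing members of $\Acal$ as random products. We also take
the central ideas of its upper bound: halve a collection of prime factors
repeatedly, delete some of them, recover them from the witnesses by factoring
$d-1$ or by the Chinese remainder theorem, and sum a divisor moment. The other
ingredients are classical. They are the double count behind Gallagher's larger
sieve~\cite{Gallagher}, the second-moment method of Erd\H{o}s and R\'enyi for
subset products~\cite{ErdosRenyi}, and Rankin's trick~\cite{Rankin}. For
related work on divisors in residue classes, see Erd\H{o}s~\cite{Erdos1965}.
Hughes~\cite{Hughes} also follows a collision estimate with further random
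factors, in a covering problem treated with characters. Apart from Mertens'
estimate, we prove everything that we use.

\subsection*{Outline of the proof and the constant}
The scale comes from the identity $x=(2^u)^u$. A product of $u$ distinct primes
of size about $2^u$ has about one divisor per residue class modulo each of
them. Integers near $x$ with no prime factor above $2^u$ have density roughly
$u^{-u}$, and both bounds compare $\Acal$ with such integers.

\paragraph{The lower bound.}
We multiply about $\sqrt u$ random integers by random primes, stopping just
before the product passes $x$. A count of congruent pairs shows that the subset
products of the primes occupy many classes modulo most primes $p$. The random
integers then move one of these classes to $1$. Equidistribution is thus needed
only for consecutive integers, where it is trivial. This replaces the
characters, the large sieve, the removal of exceptional moduli and the prime
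number theorem used in~\cite{Li}.

\paragraph{The upper bound.}
If $n\in\Acal$ has $h2^h$ prime factors above $2^u$, we can delete $h$ of them
so that few integers $n$ lead to the same quotient. For $2^h$ slightly smaller
than $u$, this saves a factor $2^{uh}=u^{(1-o(1))u}$. A single prime factor
above $2^{uh}$ gives the same saving, and Rankin's trick gives it for all
remaining integers.

From $K$ available primes, Li deletes about $\frac12\log_2K$, whereas we delete
about $\log_2K$. This gain removes the need to classify $n$ by its total number
of prime factors. The restricted moments, weighted prefixes and optimization
between two rates in~\cite{Li} are then unnecessary. We also halve divisors of
$n$ instead of sets of primes, so repeated prime factors need no separate
treatment.

\subsection*{Formal verification}
Li reports a Lean~4 verification of the proof in~\cite{Li}. The proof below has
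not been formalised.

\section{Notation and elementary estimates}

The letter $p$ always denotes a prime. We write $\tau(n)$ for the number of
divisors of $n$, $\Omega(n)$ for the number of its prime factors counted with
multiplicity, and $P^+(n)$ for the largest of them, with $P^+(1)=1$. The symbol
$\log_2$ means the logarithm to base two, so that $\Omega(n)\le\log_2n$.
Implied constants are absolute. Throughout, $x$ is sufficiently large and
\[
 u:=\sqrt{\log_2x}.
\]
Mertens' estimate \cite[Theorem~2.7]{MV} states that, for a constant $\beta$,
\begin{equation}\label{eq:mertens}
 \sum_{p\le X}\frac1p=\log\log X+\beta+O\!\left(\frac1{\log X}\right)
 \qquad(X\ge2).
\end{equation}

We need two facts about divisors, the first for the upper bound and the second
for the lower bound.

\begin{lemma}[Divisor moments]\label{lem:moment}
For real $X\ge1$ and integers $h\ge0$,
\[
 \sum_{m\le X}\tau(m)^h\le X(1+\log X)^{2^h}.
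\]
\end{lemma}

\begin{proof}
The sum is at most $XS_h$, where $S_h:=\sum_{m\le X}\tau(m)^h/m$. We have
$S_0\le1+\log X$, and the inequality $\tau(ab)\le\tau(a)\tau(b)$ gives
\[
 S_{h+1}=\sum_{ab\le X}\frac{\tau(ab)^h}{ab}\le S_h^2.\qedhere
\]
\end{proof}

The next lemma is Gallagher's argument~\cite{Gallagher}, applied to the
divisors of one integer.

\begin{lemma}[Divisors occupy many classes]\label{lem:classes}
Let $m$ be a positive integer, and let $D_p(m)$ be the set of nonzero classes
modulo $p$ that contain a divisor of $m$. For $w\ge2$,
\[
 \sum_{p\le w}\frac1{|D_p(m)|}\le2\left(\frac w{\tau(m)}+\log_2m\right).
\]
\end{lemma}

\begin{proof}
Since $1\in D_p(m)$, the divisors occupy at most $|D_p(m)|+1\le2|D_p(m)|$
classes. By Cauchy--Schwarz, at least $\tau(m)^2/(2|D_p(m)|)$ ordered pairs
$(d,d')$ of divisors satisfy $p\mid d-d'$. Sum over $p\le w$. A pair with
$d=d'$ is counted at most $w$ times, and any other pair at most $\log_2m$
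times. Hence
\[
 \sum_{p\le w}\frac{\tau(m)^2}{2|D_p(m)|}\le w\tau(m)+\tau(m)^2\log_2m.
 \qedhere
\]
\end{proof}

\section{A subset-product lemma for random integers}

We use the Erd\H{o}s--R\'enyi second moment~\cite{ErdosRenyi} in the following
form.

\begin{lemma}[Subset products meet a given set]\label{lem:subset}
Let $B$ be a nonempty subset of $G=(\mathbb Z/p\mathbb Z)^\times$. Let
$b_1,\dots,b_\ell$ be independent and uniform on a set of $W\ge p$ consecutive
integers. The probability that no product $\prod_{j\in J}b_j$ with
$\varnothing\ne J\subseteq\{1,\dots,\ell\}$ lies in $B$ modulo $p$ is at most
\[
 \frac{2p}{|B|}\left(\frac78\right)^{\ell}.
\]
\end{lemma}

\begin{proof}
Let $H$ consist of the nonmultiples of $p$ among the first
$p\lfloor W/p\rfloor$ of the given integers. Then
$|H|=(p-1)\lfloor W/p\rfloor\ge W/4$. Condition on the set
$I:=\{j:b_j\in H\}$. The residues of the $b_j$ with $j\in I$ are now
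independent and uniform on $G$.

Suppose $I\ne\varnothing$. The products over the nonempty subsets of $I$ are
uniform on $G$ and pairwise independent. Indeed, given two distinct subsets,
take an index lying in just one of them. Fixing all the other variables
determines one product and leaves the other uniform. The number $Z$ of these
products lying in $B$ therefore has mean $\mu=(2^{|I|}-1)|B|/(p-1)$ and
variance at most $\mu$. By Chebyshev's inequality,
\[
 \PP(Z=0\mid I)\le\frac1\mu\le\frac{2p}{|B|}\,2^{-|I|}.
\]
The final bound holds trivially when $I=\varnothing$. It remains to average
over $I$, using
\[
 \EE\,2^{-|I|}=\left(1-\frac{|H|}{2W}\right)^{\ell}
 \le\left(\frac78\right)^{\ell}.\qedhere
\]
\end{proof}

\section{The constructive lower bound}

Set
\[
 k:=\lfloor\sqrt u\rfloor,\qquad r:=\lfloor u\rfloor,\qquad
 t:=\left\lceil u+\frac u{\log u}\right\rceil,\qquad
 w:=2^{r-k},\qquad z:=x^{1/(t-k)}.
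\]
Then $\log z\asymp u$ and
\[
 \frac{\log w}{\log z}=\frac{(r-k)(t-k)}{u^2}=1+\frac1{\log u}+O(u^{-1/2}),
\]
so \eqref{eq:mertens} gives
\[
 \sigma:=\sum_{z<p\le w}\frac1p\sim\frac1{\log u}.
\]

Take independent random variables $a_1,\dots,a_t$ as follows. The first $k$ are
uniform on $\{2,3,\dots,w\}$. Each of the others is a prime in $(z,w]$, equal
to $p$ with probability $1/(\sigma p)$. Since $\sigma\le1/2$, both kinds
satisfy
\begin{equation}\label{eq:divisibility}
 \PP(d\text{ divides }a_i)\le\frac1{\sigma d}\qquad(d\ge1).
\end{equation}
Let $n=a_1\cdots a_s$ be the longest initial product not exceeding $x$. From
\[
 a_1\cdots a_r\le w^r\le x=z^{t-k}<a_1\cdots a_t
\]
we see that $r\le s<t$, and hence that $x/w<n\le x$.

\begin{lemma}[Witnesses in the random product]\label{lem:random}
With probability $1-o(1)$, the integer $n$ belongs to $\Acal$.
\end{lemma}

\begin{proof}
Let $E$ be the event that the primes $a_{k+1},\dots,a_r$ are distinct. It fails
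with probability at most $r^2/(\sigma z)=o(1)$. For $1\le i\le t$, let $F_i$ be
the event that some prime factor of $a_i$ has no witness in $a_1\cdots a_r$. If
no $F_i$ occurs, then $n\in\Acal$.

Fix $i$. Choose $k-1$ indices from $\{1,\dots,k\}$ and $r-k-1$ indices from
$\{k+1,\dots,r\}$, all different from $i$. Call the variables of the first
group $b_1,\dots,b_{k-1}$, and let $m\le x$ be the product of the second group.
Then $a_i,m,b_1,\dots,b_{k-1}$ are independent, and $E$ implies $\tau(m)=w/2$.

Condition on any value of $m$ with $\tau(m)=w/2$. For a prime $p\le w$, let
$B_p$ be the set of inverses of the classes in $D_p(m)$. If a nonempty subset
product $b$ of the $b_j$ lies in $B_p$, then $bd\equiv1\pmod p$ for some
$d\mid m$. As $b>1$, the number $bd$ is then a witness for $p$ in
$a_1\cdots a_r$. Since $w$ is composite, we have $p\le w-1$, so
Lemma~\ref{lem:subset} applies. Together with \eqref{eq:divisibility} and
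Lemma~\ref{lem:classes}, it gives
\[
 \PP(F_i\mid m)
 \le\sum_{p\le w}\frac1{\sigma p}\cdot
 \frac{2p}{|D_p(m)|}\left(\frac78\right)^{k-1}
 \le\frac{4(2+u^2)}{\sigma}\left(\frac78\right)^{k-1}.
\]
The same bound therefore holds for $\PP(E\cap F_i)$. Its sum over $i\le t$ is
$O\bigl(u^3(\log u)(7/8)^{\sqrt u}\bigr)=o(1)$.
\end{proof}

It remains to show that $n$ takes many different values. Summing
\eqref{eq:divisibility} over prime powers and using \eqref{eq:mertens}, we get
\[
 \EE\,\Omega(a_1\cdots a_k)\le\frac k\sigma\sum_{p\le w}\frac1{p-1}
 \ll\sqrt u\,(\log u)^2.
\]
Put $T:=t+u/\log u$. By Markov's inequality and Lemma~\ref{lem:random},
\begin{equation}\label{eq:half}
 \PP\bigl(n\in\Acal\text{ and }\Omega(n)\le T\bigr)\ge\frac12.
\end{equation}

Fix an integer $N\in(x/w,x]$ with $\Omega(N)\le T$. An ordered factorization
$N=c_1\cdots c_j$ into integers greater than $1$ has $j\le T$. It can be
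specified by assigning a position to each of the $\Omega(N)$ prime factors, so
there are at most $T^T$ such factorizations in all. For each of them,
\eqref{eq:divisibility} gives
\[
 \PP(a_1=c_1,\dots,a_j=c_j)\le\frac1{\sigma^jN}\le\frac w{\sigma^Tx}.
\]
Thus $\PP(n=N)\le(T/\sigma)^Tw/x$, and \eqref{eq:half} implies
\[
 A(x)\ge\frac x{2w}\left(\frac\sigma T\right)^T.
\]
Here $\log w=O(u)$, $T=u+O(u/\log u)$ and
$\log(T/\sigma)=\log u+\log\log u+O(1)$. We have proved the first half of
Theorem~\ref{thm:main}.

\begin{theorem}[Lower bound]\label{thm:lower}
For large $x$,
\[
 A(x)\ge x\exp\bigl(-u\log u-u\log\log u-O(u)\bigr).
\]
\end{theorem}

The construction in \cite[Section~4]{Li} gives the same secondary term.

\section{Witnesses and repeated halving}

The next lemma is a version, for divisors, of the halving procedure in
\cite[Section~5]{Li}. We stop while $h$ prime factors still remain, because all
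of these will be available for deletion.

\begin{lemma}[Halving a divisor]\label{lem:halving}
Let $n\in\Acal$, let $h\ge1$ be an integer, and let $R_0$ be a divisor of $n$
with $\Omega(R_0)\ge h2^h$. There are positive integers $R_1,\dots,R_h$, primes
$q_i=P^+(R_{i-1})$, and witnesses $d_i$ for $q_i$ in $n$ such that, for
$1\le i\le h$,
\[
 q_iR_i\mid R_{i-1},\qquad\Omega(R_i)\ge h2^{h-i},
\]
and
\begin{equation}\label{eq:alternative}
 R_i\mid d_i\qquad\text{or}\qquad d_iq_iR_i\mid n.
\end{equation}
\end{lemma}

\begin{proof}
Given $R_{i-1}$, choose any witness $d_i$ for $q_i$ in $n$. Since
$q_i\nmid d_i$, we can write $n=q_id_ie_i$. Then $R_{i-1}/q_i$ divides
$d_ie_i$, so it is the product of a divisor of $d_i$ and a divisor of $e_i$.
Together these two numbers have at least $2\cdot h2^{h-i}-1$ prime factors,
counted with multiplicity. One of them has at least $h2^{h-i}$, and we take it
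as $R_i$.
\end{proof}

\section{Compression and reconstruction}

We now delete large prime factors from $n\in\Acal$ and count the ways to
restore them. The first lemma, and the two methods of recovery in the
proposition after it, come from \cite[Section~6]{Li}.

\begin{lemma}[Deleting one prime]\label{lem:one}
For $Y\ge1$, the number of $n\le x$ in $\Acal$ with $P^+(n)>Y$ is at most
\[
 (\log_2x)\sum_{m\le x/Y}\tau(m).
\]
\end{lemma}

\begin{proof}
Write $n=mp$ with $p=P^+(n)$, so that $m\le x/Y$. A witness $d$ for $p$ is
coprime to $p$ and hence divides $m$. Given $m$, there are at most $\tau(m)$
choices for $d$. There are then at most $\log_2x$ choices for $p$, which
divides the positive integer $d-1<x$.
\end{proof}

\begin{proposition}[Deleting $h$ primes]\label{prop:many}
Let $y\ge1$ and let $h\ge1$ be an integer. The number of $n\le x$ in $\Acal$
with at least $h2^h$ prime factors greater than $y$, counted with multiplicity,
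is at most
\[
 \bigl(2^{h+1}\log_2x\bigr)^h\sum_{m\le x/y^h}\tau(m)^h.
\]
\end{proposition}

\begin{proof}
For each such $n$, apply Lemma~\ref{lem:halving} with $R_0$ the product of its
prime factors greater than $y$, taken with multiplicity. Note that
\begin{equation}\label{eq:chain}
 q_{i+1}\cdots q_hR_h\mid R_i\qquad(0\le i\le h).
\end{equation}
Let $I$ be the set of $i\in\{1,\dots,h\}$ with $R_i\mid d_i$, and let $J$ be
its complement. Since $\Omega(R_h)\ge h$, we may choose $v\mid R_h$ with
$\Omega(v)=|I|$. By \eqref{eq:chain} with $i=0$, we can write
\[
 n=mv\prod_{j\in J}q_j,\qquad\text{where }q_i\mid m\text{ for all }i\in I.
\]
The quotient $n/m$ is a product of $h$ primes greater than $y$, so
$m\le x/y^h$. Moreover, every divisor of $n$ has at most $2^h\tau(m)$ divisors.
We fix $m$ and $I$ and count the possible $n$ in two steps.

\emph{Recovering the primes $q_j$ with $j\in J$.}
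For $j\in J$ we have $d_jq_jR_j\mid n$ by \eqref{eq:alternative}, while
$v\prod_{l\in J,\,l>j}q_l$ divides $R_j$ by \eqref{eq:chain}. Therefore
\[
 d_j\ \Big|\ m\prod_{l\in J,\ l<j}q_l.
\]
Take the indices $j\in J$ in increasing order. At each stage the number on the
right is known. This leaves at most $2^h\tau(m)$ choices for $d_j$, and then at
most $\log_2x$ choices for the prime $q_j\mid d_j-1$. At the end we know $n/v$.

\emph{Recovering $v$.}
For $i\in I$ we have $v\mid R_i\mid d_i$, so $d_i/v$ is a divisor of the known
number $n/v$. There are at most $2^h\tau(m)$ choices for $d_i/v$, and at most
$\log_2x$ choices for the prime $q_i\mid m$. Once these are made, the
congruence
\[
 (d_i/v)\,v\equiv1\pmod{q_i}
\]
determines $v$ modulo $q_i$. The primes $q_i$ with $i\in I$ are distinct: if
$i\in I$ and $l>i$, then $q_l\mid R_i\mid d_i$, whereas $q_i\nmid d_i$. Also,
$v$ divides every $R_{i-1}$, so each of its $|I|$ prime factors is at most
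every $q_i$. Hence $1\le v\le\prod_{i\in I}q_i$, and the Chinese remainder
theorem determines $v$. (If $I$ is empty, then $v=1$.)

Each of the $h$ indices has contributed at most $2^h\tau(m)\log_2x$ choices.
Summing over the $2^h$ sets $I$ and over $m\le x/y^h$ proves the proposition.
\end{proof}

\section{The upper bound}

\begin{theorem}[Upper bound]\label{thm:upper}
For large $x$,
\[
 A(x)\le x\exp\bigl(-u\log u+3u\log\log u+O(u)\bigr).
\]
\end{theorem}

\begin{proof}
Let $h$ be the largest integer with $2^h\le u/(\log u)^3$, and put
\[
 y:=2^u,\qquad K:=h2^h.
\]
Then $h=O(\log u)$ and $h^2K=O(u)$. Since
$y^h=(2^h)^u\ge\bigl(u/(2(\log u)^3)\bigr)^u$, it suffices to prove that
\begin{equation}\label{eq:goal}
 A(x)\le xy^{-h}\e^{O(u)}.
\end{equation}

First consider the $n\le x$ in $\Acal$ that have a prime factor greater than
$y^h$, or at least $K$ prime factors greater than $y$, counted with
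multiplicity. By Lemma~\ref{lem:one}, Proposition~\ref{prop:many} and
Lemma~\ref{lem:moment}, their number is at most
\[
 2\bigl(2^{h+1}u^2\bigr)^h\,\frac x{y^h}\,(1+\log x)^{2^h}
 =xy^{-h}\exp\bigl(O((\log u)^2+2^h\log u)\bigr)
 \le xy^{-h}\e^{O(u)}.
\]

Every other $n\le x$ in $\Acal$ can be written as $ab$ with $a\le y^{hK}$ and
$P^+(b)\le y$. We count all such products by Rankin's trick. Put
$\eta:=h/u\le1/2$, so that $x^\eta=y^h$ and $y^\eta=2^h$. Since
$(x/ab)^{1-\eta}\ge1$ when $ab\le x$, their number is at most
\[
 xy^{-h}\Biggl(\,\sum_{a\le y^{hK}}a^{\eta-1}\Biggr)
 \prod_{p\le y}\bigl(1-p^{\eta-1}\bigr)^{-1}.
\]
In the sum we have $a^\eta\le2^{h^2K}$, so the sum is at most
$2^{h^2K}(1+hK\log y)=\e^{O(u)}$. In the product we have
$p^{\eta-1}\le2^{-1/2}$, so by \eqref{eq:mertens} its logarithm is
\[
 \ll\sum_{p\le y}p^{\eta-1}\le2^h\sum_{p\le y}\frac1p\ll2^h\log u\ll u.
\]
This proves \eqref{eq:goal}.
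\end{proof}

Theorems~\ref{thm:lower} and~\ref{thm:upper} give \eqref{eq:main}. Finally,
\[
 u\log u=\frac{\sqrt{\log x}\log\log x}{2\sqrt{\log2}}+O\bigl(\sqrt{\log x}\bigr)
\]
and $u\log\log u=o(u\log u)$, so \eqref{eq:limit} follows. This completes the
proof of Theorem~\ref{thm:main}.

\end{document}
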